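\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate,hyperref}

\newcommand{\Aa}{{\mathcal A}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\YY}{{\mathcal Y}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tw}{tw}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\begin{document}
\title{A characterization of thin graph classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak introduced thin systems of overlays as a generalization of Baker's technique. He constructed them for proper minor-closed classes, and for classes with strongly sublinear separators and bounded maximum degree. We determine exactly which classes admit such systems: they are the fractionally treewidth-fragile ones. The treewidth of our overlays is optimal up to constant factors in the width and in the precision. We also characterize the classes that admit thin systems of subgraph-based overlays. Finally, we extend both of Dvo\v{r}\'ak's results to all classes with strongly sublinear separators that locally exclude a topological minor. For these classes, we find systems of constant size in deterministic time $O(n\log n)$.
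\end{abstract}

\section{Introduction}

The approximation schemes of Baker~\cite{baker} use the distance layers of a planar graph in two ways. To find a large independent set, one deletes every $k$-th layer and solves the problem in the remaining graph, whose treewidth is bounded. To find a small dominating set, nothing may be deleted. Instead, one covers the graph by slightly overlapping bands of layers, so that the neighborhood of each vertex lies inside one band.

Both ideas have been generalized to graphs with no useful layering. The first leads to \emph{fractional treewidth-fragility}~\cite{twd}: the treewidth can be made bounded by deleting a random set that contains each vertex with small probability. The second leads to the \emph{thin systems of overlays} of Dvo\v{r}\'ak~\cite{thin}: the graph is a homomorphic image of a random graph of bounded treewidth in which all neighborhoods of a given radius are represented, and the expected number of copies of each vertex is close to $1$. Classes admitting such systems are called \emph{thin}.

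The main result of~\cite{thin} is that proper minor-closed classes are thin, and so are subgraph-closed classes with strongly sublinear separators and bounded maximum degree. The systems are found in cubic time, and in the second case their size is polynomial in $e^{(\log\log n)^2}$. Every thin class is fractionally treewidth-fragile. Later works~\cite{game,meta,lahiri} treat thinness as the more restrictive of the two properties, and as the harder one to establish.

In this paper, we show that the two properties coincide, and we strengthen both constructions of~\cite{thin}.
\begin{itemize}
\item A class is thin if and only if it is fractionally treewidth-fragile (Theorem~\ref{thm-main}). Systems of size $O(\log n)$ always suffice, and the algorithmic versions of the two properties are equivalent as well. Each deleted set is converted to one overlay in linear time, and only constant factors are lost in the treewidth and in the precision (Theorem~\ref{thm-convert}).
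\item A class admits thin systems of subgraph-based overlays if and only if it is fractionally treewidth-fragile and has locally bounded treewidth. Whenever such systems exist, systems of constant size can be found in time $O(n\log n)$ (Theorem~\ref{thm-sthin}).
\item Suppose that a class locally excludes a topological minor. If it has strongly sublinear separators or is fractionally treewidth-fragile, then it admits thin systems of constant size, which can be found in time $O(n\log n)$ (Theorem~\ref{thm-top}). This covers both families from~\cite{thin} by a single algorithm that uses no structure theorem.
\end{itemize}

Section~\ref{sec-def} contains the definitions, and Section~\ref{sec-main} proves the characterization and notes its consequences for approximation. In Section~\ref{sec-part} we construct partitions into parts of bounded diameter. We apply them to subgraph-based overlays in Section~\ref{sec-sthin} and to classes with excluded topological minors in Section~\ref{sec-top}.

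\subsection{Related results}

Dvo\v{r}\'ak~\cite{game} gave another sufficient condition for thinness through the Baker game, which alternates layerings with deletions of vertices. This approach handles proper minor-closed classes in quadratic time and without the minor structure theorem. We borrow from it the idea of letting the permitted error decrease from round to round. The deletion rule in Section~\ref{sec-top} is the strategy of Grohe, Kreutzer, and Siebertz~\cite{gks} for the Splitter game.

Closest to our characterization are the results of Dvo\v{r}\'ak and Lahiri~\cite{lahiri} and of Dvo\v{r}\'ak~\cite{meta}. They showed that efficient fractional treewidth-fragility suffices to approximate monotone maximization problems defined by bounded distances or in first-order logic. To this end, they enlarge the deleted set by all vertices whose representative short paths meet it, and Lemma~\ref{lemma-aug} is based on the same step. Their algorithms then give up on the enlarged set, and for this reason they leave minimization problems open. An overlay has to represent the neighborhoods of the deleted vertices too. This is achieved in Lemma~\ref{lemma-overlay}, the main new ingredient of the characterization.

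For graphs of bounded degree, the partitions of Section~\ref{sec-part} are closely tied to Property~A from coarse geometry; see Sako~\cite{sako} and Elek~\cite{elek}. The linear program in Lemma~\ref{lemma-alg} is a form of that property. Fractional treewidth-fragility also appears in the work of Romero, Wrochna, and \v{Z}ivn\'y~\cite{rwz} on constraint satisfaction problems.

\subsection{Limitations of our results}

It was suggested in~\cite{thin} that strongly sublinear separators alone might imply thinness. By Theorem~\ref{thm-main}, this is the same question, class by class, as the one about fractional treewidth-fragility raised in~\cite{twd}. We answer it for classes that locally exclude a topological minor. Without this assumption, we only obtain overlays of polylogarithmic treewidth (Corollary~\ref{cor-rates}).

For an arbitrary fractionally treewidth-fragile class, we do not know whether the size $O(\log n)$ can be reduced to a constant, nor whether the sets to be deleted can always be found in polynomial time. Theorem~\ref{thm-top} settles both points for classes that locally exclude a topological minor. Its proof uses compactness and gives no explicit constants.

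\section{Overlays and fractional fragility}\label{sec-def}

Throughout, $n$ is the number of vertices of the input graph and $\log n$ stands for $\max(1,\log_2 n)$. Unless stated otherwise, the $O$-notation hides dependence on the class and on all parameters other than $n$. The algorithms are deterministic and work with words of $O(\log n)$ bits. We first recall the notions from~\cite{thin}.

\begin{definition}
An \emph{$r$-neighborhood overlay} of a graph $G$ is a triple $L=(H,f,\ell)$, where $f$ is a homomorphism from a graph $H$ to $G$ and $\ell:V(H)\to\{0,\ldots,r\}$, such that
\begin{itemize}
\item each $v\in V(G)$ has a preimage $x$ with $\ell(x)=r$, and
\item if $\ell(x)\ge 1$ and $u$ is a neighbor of $f(x)$, then $x$ has a neighbor $y$ with $f(y)=u$ and $\ell(y)\ge\ell(x)-1$.
\end{itemize}
Its \emph{treewidth} is $\tw(H)$, and its \emph{thickness at $v$} is $\theta_L(v)=|f^{-1}(v)|$.
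\end{definition}

Overlays with the second property are called \emph{walk-preserving}. We consider three types of overlays. An \emph{$\Aa_r$-overlay} of $G$ is any $r$-neighborhood overlay. It is an \emph{$\Ss_r$-overlay}, or \emph{subgraph-based}, if $f$ maps each component of $H$ isomorphically to an induced subgraph of $G$. For the third type, form $G^\star$ from $G$ by adding a vertex $v_K$ with neighborhood $K$ for each non-empty clique $K$. A \emph{$\bigstar_r$-overlay} of $G$ is an $r$-neighborhood overlay of $G^\star$ in which the neighborhood of every preimage of an added vertex is a clique. Deleting these preimages leaves an $\Aa_r$-overlay of $G$.

A \emph{system} of overlays is a non-empty finite multiset $\LL$ of overlays of one type. Its \emph{treewidth} is the largest treewidth of a member. Its \emph{thickness} is the maximum of $\frac1{|\LL|}\sum_{L\in\LL}\theta_L(v)$ over the vertices $v$ of the overlaid graph ($G$ or $G^\star$).

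\begin{definition}
Let $\PP\in\{\Aa,\Ss,\bigstar\}$. A class $\GG$ is \emph{$(\PP,q)$-thin} if for all positive integers $r$ and $k$ there is an integer $t$ such that each $G\in\GG$ has a system of $\PP_r$-overlays of thickness at most $1+1/k$, treewidth at most $t$, and size at most $\poly(q(n))$. It is \emph{$(\PP,p,q)$-thin} if the system can moreover be found in time $O(p(n)+n\poly(q(n)))$. The polynomials denoted by $\poly$ may depend on $r$ and $k$.
\end{definition}

\begin{definition}
A \emph{$k$-deletion system} of $G$ is a non-empty finite multiset $\YY$ of subsets of $V(G)$ such that each vertex lies in at most $|\YY|/k$ of them. Its \emph{width} is $\max_{Y\in\YY}\tw(G-Y)$, where the empty graph has treewidth $0$. A class is \emph{fractionally treewidth-fragile} if there is a function $g$, called the \emph{rate}, such that for every $k$, each graph in the class has a $k$-deletion system of width at most $g(k)$. It is \emph{efficiently} so if these systems can be found in time $O(p(n))$ for a polynomial $p$ independent of $k$.
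\end{definition}

One direction of our characterization was already noted in~\cite{thin}.

\begin{observation}\label{obs-easy}
A system $\LL$ of $\Aa_r$-overlays of $G$ with $r\ge1$, thickness at most $1+1/k$, and treewidth $t$ yields a $k$-deletion system of size $|\LL|$ and width at most $t$.
\end{observation}
\begin{proof}
For $L=(H,f,\ell)\in\LL$, let $Y_L=\{v:\theta_L(v)\ge2\}$. Since $\theta_L\ge1$ everywhere, each vertex lies in at most $|\LL|/k$ of these sets. A vertex outside $Y_L$ has a unique preimage $x$, and $\ell(x)=r$. Hence every edge of $G-Y_L$ lifts to an edge between the preimages of its ends, and $G-Y_L$ is isomorphic to a subgraph of $H$.
\end{proof}

An \emph{$i$-shallow minor} of $G$ arises from a subgraph of $G$ by contracting disjoint connected subgraphs of radius at most $i$. A class has \emph{bounded expansion} if, for some function $\nabla$, every $i$-shallow minor $F$ of a member satisfies $|E(F)|\le\nabla(i)|V(F)|$. A class has \emph{strongly sublinear separators} if there is $\beta\in(0,1)$ such that every $m$-vertex subgraph of a member can be split into components of size at most $2m/3$ by deleting $O(m^{\beta})$ vertices. Fractionally treewidth-fragile classes have bounded expansion~\cite{twd}. So do classes with strongly sublinear separators, and for them $\nabla$ can be taken to be a polynomial, by a theorem of Dvo\v{r}\'ak and Norin~\cite{norin}.

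Suppose that $V(G)$ is linearly ordered. Let $W_s(v)$ be the set of vertices $a$ that are joined to $v$ by a walk of length at most $s$ with no vertex smaller than $a$. These are the vertices \emph{weakly $s$-reachable} from $v$, in the sense of Kierstead and Yang~\cite{ky}. Note that $W_0(v)=\{v\}$. Concatenation of walks gives the following.
\begin{itemize}
\item[(W1)] If $a\in W_i(v)$, $uv\in E(G)$, and $a\le u$, then $a\in W_{i+1}(u)$.
\item[(W2)] If $a\in W_i(v)$, $b\in W_j(v)$, and $a\le b$, then $a\in W_{i+j}(b)$.
\end{itemize}

\begin{theorem}[Zhu~\cite{zhu}, Dvo\v{r}\'ak~\cite{domin}]\label{thm-wcol}
For every class $\GG$ with bounded expansion and every $s\ge1$, there is an integer $c$ and a linear-time algorithm that orders the vertices of any subgraph of a graph from $\GG$ so that $|W_s(v)|\le c$ for all $v$.
\end{theorem}

For such an ordering, let $T_a$ be a breadth-first search tree from $a$ in $G[\{v:v\ge a\}]$, truncated at depth $s$. Its vertex set is $\{v:a\in W_s(v)\}$. We call these trees the \emph{$s$-reachability trees}. They have at most $cn$ vertices in total, and subgraphs of $G$ have bounded average degree. Thus all of them can be computed in linear time, by processing and deleting the vertices in increasing order.

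\section{Thinness via fractional fragility}\label{sec-main}

Let us first explain the difficulty. Given a set $Y$ such that $G-Y$ has small treewidth, we would like to add to $G-Y$ a separate copy of the neighborhood of each vertex of $Y$. This fails for two reasons. A vertex of large degree may always have many neighbors in $Y$, and then it is copied too often. Moreover, the neighborhoods themselves may have large treewidth.

We therefore allow a vertex $v$ to be copied only on account of deleted vertices that are weakly reachable from it. The copies of $v$ are indexed by sets of such vertices, and two copies are joined when their index sets agree as far as both are defined. The index sets then form the tree of a tree decomposition.

\subsection{From one deleted set to one overlay}

In this subsection we fix $r\ge1$, put $s=4r+2$, and consider an ordered graph $G$ with $|W_s(v)|\le c$ for all $v$. Let $T_a$ for $a\in V(G)$ be its $s$-reachability trees. Let $D(v)$ be the union, over $a\in W_s(v)$, of the vertex sets of the paths from $v$ to $a$ in $T_a$. Then $v\in D(v)$ and $|D(v)|\le 1+s(c-1)\le sc$. Let $G^+$ be the supergraph of $G$ in which each vertex $v$ is joined to all of $W_s(v)\setminus\{v\}$.

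\begin{lemma}\label{lemma-aug}
Let $Y\subseteq V(G)$ and $X=\{v:D(v)\cap Y\neq\emptyset\}$. Then $\tw(G^+-X)\le c(\tw(G-Y)+1)$.
\end{lemma}
\begin{proof}
For $a\notin X$, let $B_a$ be the union of the paths in $T_a$ from $a$ to the vertices of $V(T_a)\setminus X$. This is a connected subgraph of $G-Y$ containing $a$. In an optimal tree decomposition of $G-Y$, replace each bag by the set of all $a\notin X$ such that $B_a$ meets the bag. The bags containing $a$ form a non-empty subtree, because $B_a$ is connected. If $av$ is an edge of $G^+-X$ with $a<v$, then $v$ lies in both $B_a$ and $B_v$, so $a$ and $v$ share a bag. Finally, each vertex lies in at most $c$ of the trees $T_a$, so the size of each bag grows by a factor of at most $c$.
\end{proof}

\begin{lemma}\label{lemma-overlay}
For every $X\subseteq V(G)$, there is an $r$-neighborhood overlay $L=(H,f,\ell)$ of $G$ such that
\begin{enumerate}[(a)]
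\item $\theta_L(v)\le 2^{|X\cap W_{2r}(v)|}$ for every vertex $v$,
\item if the neighbors of $v$ form a clique and are all smaller than $v$, then the neighbors of each preimage of $v$ form a clique, and
\item $\tw(H)\le\tw(G^+-X)+c$.
\end{enumerate}
For fixed $r$ and $c$, it can be constructed in linear time.
\end{lemma}
\begin{proof}
For a set $S$ and a vertex $u$, write $S_{\le u}=\{a\in S:a\le u\}$. For $l\in\{0,\ldots,r\}$, call a pair $(v,S)$ \emph{$l$-valid} if
\[
X\cap W_l(v)\subseteq S\subseteq X\cap W_{2r-l}(v).
\]
Every $l$-valid pair is $0$-valid. The vertices of $H$ are the $0$-valid pairs. We set $f(v,S)=v$, and we let $\ell(v,S)$ be the largest $l$ for which the pair is $l$-valid. For $u<v$, the vertices $(u,S)$ and $(v,S')$ are adjacent if and only if
\[
uv\in E(G)\quad\text{and}\quad S=S'_{\le u}.
\]
Then $f$ is a homomorphism, and (a) and the time bound are clear. In the situation of (b), all neighbors of $(v,S)$ have the form $(u,S_{\le u})$ with $uv\in E(G)$, and any two such vertices are adjacent.

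The pair $(v,X\cap W_r(v))$ is $r$-valid for each $v$. To see that $L$ is walk-preserving, let $(v,S)$ be $l$-valid with $l\ge1$, let $u$ be a neighbor of $v$, and put
\[
S'=S_{\le u}\cup(X\cap W_{l-1}(u)).
\]
By (W1) we have $S_{\le u}\subseteq W_{2r-l+1}(u)$, and thus $(u,S')$ is $(l-1)$-valid. Again by (W1), each $a\in X\cap W_{l-1}(u)$ with $a\le v$ belongs to $X\cap W_l(v)\subseteq S$. Hence $S'=S_{\le u}$ if $u<v$, and $S=S'_{\le v}$ if $u>v$. In both cases, $(u,S')$ is adjacent to $(v,S)$.

It remains to prove (c). Let $T$ be the tree whose nodes are the subsets of $X$, rooted at $\emptyset$, in which the parent of $S$ is $S\setminus\{\max S\}$. The descendants of $S$, including $S$, are the sets having $S$ as an initial segment. Let $F_S$ be the set of vertices of $H$ with second coordinate $S$. Let $U_S$ be the union of the sets $F_{S'}$ over all descendants $S'$ of $S$, and let $N_S$ be the set of vertices outside $U_S$ with a neighbor in $U_S$. Clearly $N_\emptyset=\emptyset$. We claim that for $S\neq\emptyset$ and $x=\max S$,
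\begin{equation}\label{eq-boundary}
N_S\subseteq\{(u,S_{\le u}):u\in W_{2r+1}(x),\ u<x\}.
\end{equation}
Indeed, let $(u,S'')\notin U_S$ be adjacent to $(v,S')\in U_S$. If $u>v$, then $S'$ is an initial segment of $S''$, and so is $S$, which is impossible. Therefore $u<v$ and $S''=S'_{\le u}$. Since $S=S'_{\le x}$ is not an initial segment of $S''$, we have $u<x$ and $S''=S_{\le u}$. Finally, $u\in W_1(v)$ and $x\in S'\subseteq W_{2r}(v)$, so (W2) gives $u\in W_{2r+1}(x)$.

Assign the bag $\beta(S)=F_S\cup N_S$ to each node $S$. Let $S'$ be a child of $S$. By~(\ref{eq-boundary}), the second coordinate of any vertex of $N_{S'}$ is an initial segment of $S$. If it equals $S$, then the vertex lies in $F_S$. Otherwise the vertex lies outside $U_S$ and has a neighbor in $U_{S'}\subseteq U_S$, so it lies in $N_S$. As $F_{S'}$ is disjoint from $\beta(S)$, we obtain
\[
\beta(S)\cap\beta(S')=N_{S'}.
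\]
Consequently, if a bag contains a vertex $(v,S)$, then so do all bags on the path from that node up to $S$. Furthermore, an edge between $(u,S)$ and $(v,S')$ with $u<v$ is contained in $\beta(S')$. Hence $(T,\beta)$ is a tree decomposition of $H$.

The torso at $S$ is obtained from $H[\beta(S)]$ by adding cliques on $N_S$ and on $N_{S'}$ for all children $S'$ of $S$. If $S\ne\emptyset$, delete from the torso the set $N_S$ and, if it exists, the vertex $(\max S,S)$. By~(\ref{eq-boundary}), at most $c$ vertices are deleted. Each remaining vertex has the form $(v,S)$ with $v\notin X$, because $v\in X$ would force $v=\max S$. So $f$ maps the remaining vertices injectively to $V(G)\setminus X$. It maps edges of $H$ to edges of $G$. If two remaining vertices lie in $N_{S'}$ for a child $S'$, then their images lie in $W_{2r+1}(\max S')$, and by (W2) they are adjacent in $G^+$.

Thus every torso has treewidth at most $\tw(G^+-X)+c$. The graph $H$ is a subgraph of a clique-sum of the torsos, and (c) follows.
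\end{proof}

\subsection{The characterization}

We now apply the construction to each member of a deletion system.

\begin{theorem}\label{thm-convert}
For every class $\GG$ with bounded expansion and every $r\ge1$, there is an integer $C$ with the following property. For all $k$ and $t$, given $G\in\GG$ and its $Ck$-deletion system $\YY$ of width at most $t$, we can construct a system of $\bigstar_r$-overlays of $G$ of size $|\YY|$, thickness at most $1+1/k$, and treewidth at most $C(t+1)$. The time is $O(|\YY|n)$, independently of $k$ and $t$.
\end{theorem}
\begin{proof}
Let $s=4r+2$. By Theorem~\ref{thm-wcol}, order $G$ so that $|W_s(v)|\le c-1$ for all $v$, where $c$ depends only on $\GG$ and $r$. Each clique $K$ is a subset of $W_1(\max K)$, so $G^\star$ can be constructed in linear time. Extend the ordering to $G^\star$ by placing the added vertices last. An added vertex can be omitted from the interior of any walk. Hence $W_s(v)$ does not change for $v\in V(G)$, and (W1) gives $W_s(v_K)\subseteq\{v_K\}\cup W_s(\max K)$. Thus the previous subsection applies to $G^\star$ with the constant $c$.

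Let $Y\in\YY$. The graph $G^\star-Y$ arises from $G-Y$ by adding pairwise non-adjacent vertices whose neighborhoods are cliques, so its treewidth is at most $t+1$. Let $X_Y=\{v\in V(G^\star):D(v)\cap Y\ne\emptyset\}$, and let $L_Y$ be the overlay of $G^\star$ obtained from Lemma~\ref{lemma-overlay} for the set $X_Y$. By part (b), it is a $\bigstar_r$-overlay of $G$. By part (c) and Lemma~\ref{lemma-aug}, its treewidth is at most $c(t+3)$.

Consider $v\in V(G^\star)$. By part (a), we always have $\theta_{L_Y}(v)\le 2^c$. Moreover, $\theta_{L_Y}(v)=1$ unless $Y$ meets the set $\bigcup_{u\in W_{2r}(v)}D(u)$, whose size is at most $sc^2$. The average of $\theta_{L_Y}(v)$ over $Y\in\YY$ is therefore at most $1+2^csc^2/(Ck)$, and we can take $C=2^csc^2$.
\end{proof}

The size of a deletion system can be reduced by a standard derandomized sampling argument.

\begin{lemma}\label{lemma-sample}
Given a $2k$-deletion system $\YY$, we can in time $O(|\YY|n\log n)$ find a $k$-deletion system of size $N=\lceil 4k\log n\rceil$ consisting of members of $\YY$.
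\end{lemma}
\begin{proof}
We select $N$ sets one by one, allowing repetitions. The weight of a vertex is $2^j$ if it lies in $j$ of the sets selected so far, and we always select a member of $\YY$ of the smallest weight. By averaging, each step multiplies the total weight by at most $1+\frac1{2k}$. Hence each vertex ends up in at most $\log n+N\log_2(1+\frac1{2k})\le N/k$ selected sets.
\end{proof}

As in~\cite{thin}, a function $q$ is \emph{subpolynomial} if $q(n)=O(n^\varepsilon)$ for every $\varepsilon>0$.

\begin{theorem}\label{thm-main}
For any class of graphs $\GG$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\GG$ is fractionally treewidth-fragile.
\item $\GG$ is $(\bigstar,\log n)$-thin.
\item $\GG$ is $(\Aa,q)$-thin for some function $q$.
\end{enumerate}
If (i) holds at rate $g$, then the overlays in (ii) can be taken to have treewidth at most $C(g(Ck)+1)$, where $C$ depends only on $\GG$ and $r$. Conversely, if the overlays in (iii) have treewidth at most $t(r,k)$, then (i) holds at rate $k\mapsto t(r,k)$ for each $r$.

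Likewise, the following are equivalent: $\GG$ is efficiently fractionally treewidth-fragile; $\GG$ is $(\bigstar,p,\log n)$-thin for some polynomial $p$; and $\GG$ is $(\Aa,p,q)$-thin for some polynomial $p$ and subpolynomial $q$.
\end{theorem}
\begin{proof}
Assume (i). Then $\GG$ has bounded expansion. Let $C_0$ be the constant from Theorem~\ref{thm-convert} and let $C=2C_0$. Applying Lemma~\ref{lemma-sample} and then Theorem~\ref{thm-convert} to a $Ck$-deletion system of width at most $g(Ck)$ gives (ii), with the stated treewidth. Deleting the preimages of the vertices $v_K$ shows that (ii) implies (iii). By Observation~\ref{obs-easy}, (iii) implies (i) at the stated rate. Each of these transformations takes polynomial time with an exponent independent of $r$ and $k$, which proves the last claim.
\end{proof}

For example, classes of bounded comparable box dimension are fractionally treewidth-fragile~\cite{boxes}, and so they are thin. The same holds for intersection graphs of convex sets of bounded aspect ratio in $\mathbb{R}^d$ with bounded clique number; see~\cite{lahiri}. Known bounds on the width of deletion systems also carry over.

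\begin{corollary}\label{cor-rates}
Fix a class $\GG$ and an integer $r\ge1$. For every $k$, each graph in $\GG$ has a system of $\bigstar_r$-overlays of thickness at most $1+1/k$ with
\begin{enumerate}[(a)]
\item size $O(k)$ and treewidth $O(k)$, if $\GG$ is a proper minor-closed class;
\item size $O(k\log n)$ and treewidth $\poly(k\log n)$, if $\GG$ has strongly sublinear separators.
\end{enumerate}
Here the hidden constants and the polynomial do not depend on $k$.
\end{corollary}
\begin{proof}
In case (a), Demaine, Hajiaghayi, and Kawarabayashi~\cite{dhk} proved that for every $k\ge2$, the vertex set can be partitioned into $k$ sets such that deleting any one of them leaves treewidth $O(k)$. In case (b), Dvo\v{r}\'ak~\cite{subsep} proved that there are $k$-deletion systems of width $\poly(k\log n)$, and we reduce their size by Lemma~\ref{lemma-sample}. Now apply Theorem~\ref{thm-convert}.
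\end{proof}

The treewidth in (a) has the right order of magnitude already for planar graphs. Indeed, for $m=\lfloor k/2\rfloor\ge2$, each $k$-deletion system of the $m\times m$ grid contains a set of size at most $m/2$, and deleting this set leaves treewidth at least $m/2$.

\subsection{Approximation schemes}

By Theorem~\ref{thm-main}, all approximation schemes of~\cite[Section~3]{thin} apply to efficiently fractionally treewidth-fragile classes. We repeat the argument of~\cite{thin} for two minimization problems, in order to point out that it allows weights. The case of weighted vertex cover was raised in~\cite{meta,lahiri}.

\begin{corollary}\label{cor-ptas}
Let $\GG$ be efficiently fractionally treewidth-fragile. There is a polynomial $p$ such that for all $r$ and $k$, a minimum-weight $r$-dominating set and a minimum-weight vertex cover in a graph from $\GG$ with non-negative vertex weights can be approximated within the factor $1+1/k$ in time $O(p(n))$.
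\end{corollary}
\begin{proof}
Find a system of $\Aa_r$-overlays of thickness at most $1+1/k$ and bounded treewidth. In each overlay $(H,f,\ell)$, give each vertex $x$ the weight of $f(x)$. By dynamic programming, find a lightest set $Z$ such that every vertex of $\ell^{-1}(r)$ is within distance $r$ of $Z$ in $H$, or a lightest vertex cover $Z$ of $H$, respectively. Every vertex of $G$ has a preimage in $\ell^{-1}(r)$ and every edge of $G$ is the image of an edge, so $f(Z)$ is feasible in $G$.

Let $Z_0$ be an optimal solution in $G$. Then $f^{-1}(Z_0)$ is feasible in $H$; for domination, this holds because walks of length at most $r$ lift to $H$ from any vertex of $\ell^{-1}(r)$. The average weight of $f^{-1}(Z_0)$ over the system is at most $1+1/k$ times the weight of $Z_0$. Hence we can return the lightest of the sets $f(Z)$.
\end{proof}

\section{Partitions of bounded diameter}\label{sec-part}

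Our next aim is to construct systems of constant size from the graph alone. An \emph{$R$-partition} of a graph is a partition of its vertex set in which any two vertices of the same part are at distance at most $R$ in the graph. An edge is \emph{cut} if its ends lie in different parts.

\begin{definition}
A class $\GG$ is \emph{partitionable} if it has bounded expansion and for every $\varepsilon>0$ there is an integer $R$ as follows. For every subgraph $G$ of a graph from $\GG$ and all non-negative weights on $E(G)$, some $R$-partition of $G$ cuts at most an $\varepsilon$ fraction of the total weight.
\end{definition}

\subsection{Existence of the partitions}

\begin{lemma}\label{lemma-fragpart}
Every fractionally treewidth-fragile class is partitionable.
\end{lemma}
\begin{proof}
Klein, Plotkin, and Rao~\cite{kpr} proved that for all $h$ and $\varepsilon>0$ there is $R$ such that every edge-weighted $K_h$-minor-free graph has an $R$-partition cutting at most an $\varepsilon/2$ fraction of the weight. Let $g$ be the rate of the class, which is also a rate for all subgraphs of its members, and let $k\ge4/\varepsilon$. By averaging, there is a set $Y$ with $\tw(G-Y)\le g(k)$ whose incident edges carry at most an $\varepsilon/2$ fraction of the weight. Partition $G-Y$ by the quoted result with $h=g(k)+2$, and add the vertices of $Y$ as singletons.
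\end{proof}

We need the same conclusion for strongly sublinear separators. If every set of small diameter has a heavy boundary, then random walks spread exponentially fast, and we use them to build a dense shallow minor.

\begin{lemma}\label{lemma-seppart}
Every class $\GG$ with strongly sublinear separators is partitionable.
\end{lemma}
\begin{proof}
We may assume that $\GG$ is subgraph-closed. Let $G\boxtimes K_2$ be obtained from $G$ by replacing each vertex by two adjacent twins. By recursive separation, $m$-vertex graphs in $\GG$ have treewidth $O(m^\beta)$ for some $\beta<1$. The same then holds for $m$-vertex subgraphs of the graphs $G\boxtimes K_2$ with $G\in\GG$, so these graphs have strongly sublinear separators as well. By~\cite{norin}, there is a non-decreasing polynomial $\nabla$ such that their $i$-shallow minors $F$ satisfy $|E(F)|\le\nabla(i)|V(F)|$.

Let $0<\varepsilon<1$, let $m$ be sufficiently large in terms of $\varepsilon$ and $\nabla$, and put
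\[
\rho=1-\varepsilon^2/4,\qquad \delta=\frac1{128m^2},\qquad \eta=\rho^{2m}/\delta^2.
\]
We can assume $\eta\le\delta/2$. Consider a non-empty graph $G\in\GG$ with positive edge weights $w$ and no isolated vertices. Let $\pi(v)$ be the total weight of the edges at $v$, and let $\partial P$ be the set of edges with exactly one end in $P$. We will show that
\begin{equation}\label{eq-folner}
w(\partial P)\le\varepsilon\pi(P)\text{ for a non-empty subset $P$ of a ball of radius $4m$.}
\end{equation}
This suffices. After discarding the edges of weight zero, we can repeatedly remove such a set or an isolated vertex. The removed sets form an $8m$-partition that cuts at most a $2\varepsilon$ fraction of the weight.

Suppose that~(\ref{eq-folner}) fails, and scale $w$ so that $\pi(V(G))=1$. Let $K$ be the transition matrix of the lazy random walk, with $K(v,v)=1/2$ and $K(v,u)=w(vu)/(2\pi(v))$ for $vu\in E(G)$. The walk is reversible with stationary distribution $\pi$, and $K$ is self-adjoint and positive semidefinite on $L^2(\pi)$.

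\emph{Step 1: The walk spreads.} We use the usual proof of Cheeger's inequality. Let $g$ be a function supported on a ball $B$ of radius $4m$. The failure of~(\ref{eq-folner}) for the level sets of $g^2$ and the Cauchy--Schwarz inequality give
\[
\varepsilon\|g\|^2\le\sum_{uv\in E(G)}w(uv)|g(u)^2-g(v)^2|\le\sqrt{2\langle g,g-Kg\rangle}\cdot\sqrt{2\|g\|^2}.
\]
Hence $0\le\langle g,Kg\rangle\le\rho\|g\|^2$, and the principal submatrix of $K$ indexed by $B$ has norm at most $\rho$ on $L^2(\pi)$. Apply it $i\le4m$ times to the indicator function of the center $u$ of $B$. The support never leaves $B$, and so $\sum_v\pi(v)K^i(v,u)^2\le\rho^{2i}\pi(u)$. Summing over $u$, we obtain
\begin{equation}\label{eq-spread}
\sum_{v,u}\pi(v)K^i(v,u)^2\le\delta^2\eta\qquad\text{for }m\le i\le4m.
\end{equation}

\emph{Step 2: Many walks have heavy ends.} Call a trajectory $x_0\ldots x_i$ \emph{good} if $\pi(x_j)\le\pi(x_0)\le\pi(x_i)$ for all $j<i$. We claim that for some $i$ with $m\le i\le4m$, the stationary walk of length $i$ is good with probability at least $4\delta$.

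Consider the stationary walk $X_{-2m}\ldots X_{2m}$, and its two halves $X_0X_1\ldots X_{2m}$ and $X_0X_{-1}\ldots X_{-2m}$. By reversibility, with probability at least $1/2$ the maximum of $\pi$ on a given half is attained at least $m$ steps from $X_0$. Given $X_0$, the halves are independent and identically distributed. By convexity, this event therefore occurs for both halves with probability at least $1/4$. By symmetry, with probability at least $1/8$ it occurs for both halves and the maximum $M$ on the negative half is at most the maximum on the positive half. In this case, take $a\ge m$ with $\pi(X_{-a})=M$, and the smallest $b\ge1$ with $\pi(X_b)\ge M$. Then $X_{-a}\ldots X_b$ is good. There are at most $4m^2$ possible pairs $(a,b)$, and the claim follows.

Fix this $i$, and let $\nu$ be the distribution of the stationary walk of length $i$. From the set of good walks, discard those whose first vertex $v$ and last vertex $u$ satisfy $K^i(v,u)>\delta\eta$. By~(\ref{eq-spread}), their measure is at most $\delta$. Next, as long as the remaining walks starting at some vertex $v$ have positive measure less than $\delta\pi(v)$, or the same is true of those ending at some vertex $v$, discard these walks. This removes measure at most $2\delta$ in total, so some walks remain.

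Let $A\neq\emptyset$ be the set of first vertices of the remaining walks. For $v\in A$, let $p_v$ be the distribution $\nu$ conditioned on the remaining walks starting at $v$. Let $p_v(u)$ be the probability under $p_v$ that the walk ends at $u$, and let $\lambda(u)=\sum_{v\in A}p_v(u)$. The \emph{body} of $x_0\ldots x_i$ is the set $\{x_0,\ldots,x_{i-1}\}$. The remaining walks starting at $v\in A$ have measure between $\delta\pi(v)$ and $\pi(v)$, which gives the following.
\begin{enumerate}[(A)]
\item $p_v(u)\le\eta$ for all $v$ and $u$.
\item For each vertex $z$, we have $\sum_{v\in A}\Pr_{p_v}[z\text{ is in the body}]\le i/\delta$. Indeed, only vertices $v$ with $\pi(v)\ge\pi(z)$ contribute, and the walks with $z$ in the body have measure at most $i\pi(z)$.
\item If $\lambda(u)>0$, then $\lambda(u)\ge\delta$. Indeed, the remaining walks ending at $u$ have measure at least $\delta\pi(u)$, and they start at vertices $v$ with $\pi(v)\le\pi(u)$.
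\end{enumerate}

\emph{Step 3: A dense shallow minor.} Put $\kappa=\delta/(8(i+1)^2)$ and $d=\lfloor1/(2\sqrt\eta)\rfloor\ge1$. Make each $v\in A$ a \emph{terminal} with probability $\kappa/d$. For each terminal $v$, sample $d$ walks from $p_v$. \emph{Mark} each sampled walk with probability $\delta/\lambda(u)$, where $u$ is its last vertex; this is possible by (C). All the choices are independent. The \emph{trace} of a sampled walk consists of its body and, if the walk is marked, of its last vertex. By (B), for any vertex $z$ the expected number of traces containing $z$ is at most $\kappa(i/\delta+\delta)\le\kappa(i+1)/\delta$.

A \emph{link} is an ordered pair of samples that belong to distinct terminals and have the same last vertex, the second sample being marked. By (A) and (C), the expected number of links is
\[
\kappa^2\sum_{v\in A}\ \sum_{u:\lambda(u)>0}p_v(u)\bigl(\lambda(u)-p_v(u)\bigr)\frac{\delta}{\lambda(u)}\ge\kappa^2(\delta-\eta)|A|\ge\kappa^2\delta|A|/2.
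\]
A link between terminals $v$ and $v'$ is \emph{spoiled} if one of its two traces meets a trace of a third terminal, or if some other choice of a sample of $v$ and a sample of $v'$ also has a common last vertex. Condition on the two samples that form a link, including their marks. The first event has probability at most $2(i+1)\cdot\kappa(i+1)/\delta=1/4$. The second has probability at most $d^2\eta\le1/4$ by (A), since each other choice involves a sample independent of the conditioning. Hence the expected number of unspoiled links is at least $\kappa^2\delta|A|/4$. Any two terminals share at most two of them.

For a terminal $v$, let $B_v$ be the union of the traces of its samples that occur in unspoiled links. If $B_v$ is non-empty, then it induces a connected subgraph of radius at most $i$. No vertex lies in three of these sets. If $v$ and $v'$ share an unspoiled link, then $B_v$ and $B_{v'}$ intersect or are joined by an edge. In $G\boxtimes K_2$, we can make the sets disjoint by using different twins. We obtain an $i$-shallow minor with at most one vertex per terminal, and with at least half as many edges as there are unspoiled links. Taking expectations,
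\[
\kappa^2\delta|A|/8\le\nabla(i)\cdot\kappa|A|/d.
\]
Thus $d\le8\nabla(4m)/(\kappa\delta)$, which is bounded by a polynomial in $m$. However, $d=\lfloor\delta\rho^{-m}/2\rfloor$ grows exponentially in $m$, a contradiction.
\end{proof}

\subsection{Finding a bounded number of partitions}

We describe a partition by a map $\varphi:V(G)\to V(G)$ whose non-empty fibers are the parts. Weak reachability leaves only a bounded number of candidates for each value $\varphi(v)$. This gives both a fast algorithm and a bounded number of partitions.

\begin{lemma}\label{lemma-alg}
Let $\GG$ be partitionable and let $\varepsilon>0$. There are integers $R$ and $N$ such that for every subgraph $G$ of a graph from $\GG$, we can in time $O(n\log n)$ find an ordering of $G$ in which the sets $W_R(v)$ have bounded size, and maps $\varphi_1,\ldots,\varphi_N$ such that
\begin{itemize}
\item $\varphi_j(v)\in W_R(v)$ for all $j$ and $v$, and
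\item each edge $uv$ satisfies $\varphi_j(u)\ne\varphi_j(v)$ for at most $\varepsilon N$ indices $j$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\delta=\varepsilon/5$, let $R_0$ be given by partitionability for $\delta$, and let $R=2R_0$. By Theorem~\ref{thm-wcol}, order $G$ so that $|W_{2R+1}(v)|\le c$ for all $v$. Let $\Phi$ be the set of maps $\varphi$ with $\varphi(v)\in W_R(v)$ for all $v$.

By the minimax theorem, there is a random $R_0$-partition that cuts each edge with probability at most $\delta$. For each part $P$, join one vertex of $P$ to all vertices of $P$ by shortest paths. The smallest vertex on these paths lies in $W_R(v)$ for every $v\in P$. Hence there is a random $\varphi\in\Phi$ such that $\Pr[\varphi(u)\ne\varphi(v)]\le\delta$ for every edge $uv$.

We now compute distributions that behave like the marginals of this random map. For each ordered pair $(u,v)$ of adjacent vertices and each $A\subseteq W_R(u)$, define
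\[
g_{u,v,A}(\varphi)=\mathbf{1}[\varphi(u)\in A]-\mathbf{1}[\varphi(v)\in A].
\]
There are $O(n)$ such functions, and their values lie in $[-1,1]$. By the previous paragraph, every convex combination of them has minimum at most $\delta$ over $\Phi$. A minimizer can be found in linear time, since the combination is a sum of terms each depending on a single value of $\varphi$. With this oracle, the multiplicative weights method~\cite{ahk} produces in $O(\delta^{-2}\log n)$ linear-time rounds a list of maps on which each function $g_{u,v,A}$ has average at most $2\delta$. Let $\mu_v$ be the distribution of $\varphi(v)$ for a uniformly random member $\varphi$ of the list. Then $\mu_v$ is supported on $W_R(v)$, and
\[
\|\mu_u-\mu_v\|_1\le4\delta\qquad\text{for every edge }uv.
\]

To round these distributions, we use Broder's min-wise sampling~\cite{broder} on a ground set of bounded size. Color $G$ greedily by $1,\ldots,c$ so that the color $\gamma(v)$ differs from the colors of the other vertices of $W_{2R+1}(v)$. By (W1) and (W2), $\gamma$ is injective on $W_R(u)\cup W_R(v)$ whenever $u$ and $v$ are equal or adjacent. Let $M=\lceil c/\delta\rceil$ and $\Omega=\{1,\ldots,c\}\times\{1,\ldots,M\}$, and put
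\[
\Omega_v=\{(\gamma(a),j):a\in W_R(v),\ 1\le j\le\lceil M\mu_v(a)\rceil\}.
\]
Then $|\Omega_v|\ge M$, and $|\Omega_u\triangle\Omega_v|\le4\delta M+c\le\varepsilon M$ for every edge $uv$.

For each of the $N=(cM)!$ linear orders of $\Omega$, define a map as follows: take the first element of $\Omega_v$, and send $v$ to the vertex of $W_R(v)$ whose color is the first coordinate of this element. Adjacent vertices $u$ and $v$ have the same image unless the first element of $\Omega_u\cup\Omega_v$ lies in $\Omega_u\triangle\Omega_v$. This happens for at most $\varepsilon N$ orders.
\end{proof}

\section{$\Ss$-thinness}\label{sec-sthin}

A class has \emph{locally bounded treewidth} if for every $R$, the subgraphs induced by balls of radius $R$ in its members have bounded treewidth. This condition is necessary for $\Ss$-thinness~\cite[Section~4]{thin}. We show that it is all that distinguishes $\Ss$-thinness from $\Aa$-thinness. To deal with vertices of large degree, we let each vertex follow the smallest vertex close to it, as in the neighborhood covers of~\cite{gks}.

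\begin{lemma}\label{lemma-sthin}
Every partitionable class with locally bounded treewidth is $(\Ss,n\log n,1)$-thin.
\end{lemma}
\begin{proof}
Fix $r$ and $k$. Order the input graph $G$ so that $|W_{2r}(v)|\le c$ for all $v$; weak reachability in this proof refers to this ordering. Apply Lemma~\ref{lemma-alg}, which uses an ordering of its own, with $\varepsilon=1/(2rck)$. Let $\varphi$ be one of the $N$ resulting maps. Note that $\varphi(v)$ is within distance $R$ of $v$.

Let $b(v)$ be the smallest vertex within distance $r$ of $v$. For a vertex $a$, let $P_a=\{v:\varphi(b(v))=a\}$, and let $V_a$ be the set of vertices within distance $r$ of $P_a$. Let $H$ be the disjoint union of the graphs $G[V_a]$, and let $f$ be the natural projection. For the copy $x$ of a vertex $u$ in $G[V_a]$, let $\ell(x)=r-\operatorname{dist}_G(u,P_a)$. Since the sets $P_a$ cover $V(G)$, the triple $L=(H,f,\ell)$ is an $\Ss_r$-overlay. The set $V_a$ lies in the ball of radius $R+2r$ around $a$, so $H$ has bounded treewidth.

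If $u$ is within distance $r$ of $v$, then the shortest paths from $u$ to $v$ and from $v$ to $b(v)$ stay within distance $r$ of $v$. Hence $b(v)\in W_{2r}(u)$. Consequently, $u\in V_a$ implies $a\in\varphi(W_{2r}(u))$, and
\[
\theta_L(u)\le1+|\{z\in W_{2r}(u):\varphi(z)\ne\varphi(u)\}|\le c.
\]
Each $z\in W_{2r}(u)$ is joined to $u$ by a path of length at most $2r$, and so it is counted for at most $2r\varepsilon N$ of the maps. The $N$ overlays therefore form a system of thickness at most $1+2rc\varepsilon=1+1/k$.

The function $b$ is computed by $r$ rounds of taking minima over closed neighborhoods. The sets $V_a$ and the function $\ell$ are computed by $r$ rounds of passing lists of at most $c$ indices $a$ along the edges. Thus each overlay is constructed in linear time.
\end{proof}

\begin{theorem}\label{thm-sthin}
For any class of graphs $\GG$, the following are equivalent.
\begin{enumerate}[(i)]
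\item $\GG$ is fractionally treewidth-fragile and has locally bounded treewidth.
\item $\GG$ is $(\Ss,n\log n,1)$-thin.
\item $\GG$ is $(\Ss,q)$-thin for some function $q$.
\end{enumerate}
They hold for every class with strongly sublinear separators and locally bounded treewidth, and in particular for those with bounded maximum degree.
\end{theorem}
\begin{proof}
Lemmas~\ref{lemma-fragpart} and~\ref{lemma-sthin} show that (i) implies (ii), which implies (iii). Assume (iii). Then $\GG$ is fractionally treewidth-fragile by Observation~\ref{obs-easy}. In an $\Ss_r$-overlay, the component of a vertex $x$ with $\ell(x)=r$ is isomorphic to an induced subgraph containing the ball of radius $r$ around $f(x)$. So the treewidth is locally bounded, and (i) holds. The last claim follows from Lemmas~\ref{lemma-seppart} and~\ref{lemma-sthin}.
\end{proof}

\section{Classes with excluded topological minors}\label{sec-top}

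A class \emph{locally excludes a topological minor} if for every $R$ there is $h$ such that no ball of radius $R$ in a member contains a subdivision of $K_h$. Examples include classes of bounded maximum degree, proper minor-closed classes, all other classes with an excluded topological minor, and classes with locally bounded treewidth.

For such classes, we alternate between partitioning the graph and setting aside a few vertices from each part. The errors must be summable, so the radii of the parts grow from round to round. The following structure arises if the process runs for too long.

Let $R_1,R_2,\ldots$ be positive integers. A \emph{nest of length $m$} consists of vertices $a_1,\ldots,a_m$ and $v_1,\ldots,v_m$ and paths $Q_{i,j}$ for $1\le i\le j\le m$, such that
\begin{itemize}
\item $Q_{i,j}$ joins $a_i$ to $v_j$ and has length at most $R_i$ (possibly zero),
\item for each $i$, the union of the paths $Q_{i,j}$ is a tree, and
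\item $Q_{i,j}$ and $Q_{i',j'}$ are vertex-disjoint whenever $j<i'$.
\end{itemize}

\begin{lemma}\label{lemma-nest}
For every sequence $R_1,R_2,\ldots$ and every $h$, there is $m$ such that the union of the paths of any nest of length $m$ contains a subdivision of $K_h$.
\end{lemma}
\begin{proof}
Suppose not. Up to isomorphism, there are only finitely many nests of each length, and restricting a nest to smaller indices gives a nest. By K\H{o}nig's lemma, there is an infinite nest whose union contains no subdivision of $K_h$. Its vertices $v_j$ are distinct, since the paths $Q_{j,j}$ are disjoint.

We find distinct vertices $z_1,\ldots,z_h$ and infinite sets $\mathbb{N}=J_0\supseteq J_1\supseteq\ldots\supseteq J_h$ such that $z_l$ is joined to the vertices $v_j$ with $j\in J_l$ by paths that are disjoint except for $z_l$. Suppose that $z_1,\ldots,z_{l-1}$ and $J_{l-1}$ have been chosen. Each of these vertices lies on a path of the nest. Hence, for $i$ large enough, none of them lies in the tree formed by the paths $Q_{i,j}$ with $j\in J_{l-1}$ and $j\ge i$. Rooted at $a_i$, this tree is infinite and has depth at most $R_i$. Let $z_l$ be a vertex with infinitely many children. The subtree of each child contains a vertex $v_j$ with $j\in J_{l-1}$, and we put one such index per child into $J_l$.

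Now join the pairs $z_l,z_{l'}$ one at a time. At each moment, only finitely many vertices other than $z_l$ and $z_{l'}$ have to be avoided. For all but finitely many $j\in J_h$, the paths from $z_l$ and $z_{l'}$ to $v_j$ avoid them, and the union of these two paths contains a path from $z_l$ to $z_{l'}$. We obtain a subdivision of $K_h$, a contradiction.
\end{proof}

\begin{lemma}\label{lemma-top}
Let $\GG$ be a partitionable class that locally excludes a topological minor. For every $k$, a $k$-deletion system of bounded size and bounded width can be found in time $O(n\log n)$ in each graph $G\in\GG$.
\end{lemma}
\begin{proof}
Since $\GG$ has bounded expansion, we can in linear time orient $G$ with outdegrees at most a constant $d\ge1$. For $j\ge1$, let $R_j$ and $N_j$ be given by Lemma~\ref{lemma-alg} for $\varepsilon_j=2^{-j}/(dk)$. Choose $h$ so that balls of radius $R_1$ in graphs from $\GG$ contain no subdivision of $K_h$, and let $m$ be given by Lemma~\ref{lemma-nest}.

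Let $G_1=G$. For $j=1,\ldots,m$, perform the following round.
\begin{enumerate}
\item Apply Lemma~\ref{lemma-alg} to $G_j$ with $\varepsilon_j$, and choose one of the $N_j$ maps uniformly at random. Its non-empty fibers are the \emph{parts of round $j$}. To the fiber over $a$, assign the $R_j$-reachability tree of $a$ in $G_j$. This tree contains the fiber.
\item In each part $P$ of round $j$, choose a vertex $v_P$. For each $i\le j$, consider the tree assigned to the part of round $i$ that contains $v_P$, and the path from its root to $v_P$. Let $Z_P$ be the set of vertices of $P$ on these $j$ paths.
\item Let $G_{j+1}$ be the disjoint union of the graphs $G_j[P\setminus Z_P]$.
\end{enumerate}
Each round takes time $O(n\log n)$, and $|Z_P|\le s_j$, where $s_j=\sum_{i\le j}(R_i+1)$.

We claim that $G_{m+1}$ has no vertices. Otherwise, take one of them. For $j\le m$, let $P_j$ be the part of round $j$ containing it, let $T_j$ be the tree assigned to $P_j$, let $a_j$ be its root, and let $v_j=v_{P_j}$. For $j<m$, the tree $T_{j+1}$ is a connected subgraph of $G_{j+1}$ that meets $P_j$, and thus
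\[
P_{j+1}\subseteq V(T_{j+1})\subseteq P_j\setminus Z_{P_j}.
\]
For $i\le j$, let $Q_{i,j}$ be the path from $a_i$ to $v_j$ in $T_i$. It avoids $P_j\setminus Z_{P_j}$, and so it is disjoint from $T_{i'}$ for all $i'>j$. These paths form a nest of length $m$ inside $V(T_1)$, and hence inside a ball of radius $R_1$. This contradicts the choice of $h$ and $m$.

Let $F$ be the set of edges that, for some $j$, belong to $G_j$ and join different parts of round $j$. Each component of $G_j-F$ lies in one part $P$ of round $j$, and deleting $Z_P$ turns it into a subgraph of $G_{j+1}-F$. By downward induction on $j$, we obtain $\tw(G-F)\le s_1+\ldots+s_m$. Each edge belongs to $F$ with probability at most $\sum_j\varepsilon_j\le1/(dk)$.

Let $Y$ be the set of tails of the edges in $F$. Then $G-Y$ is a subgraph of $G-F$, and each vertex belongs to $Y$ with probability at most $1/k$. We obtain the required system by listing $Y$ for all $N_1\cdots N_m$ sequences of random choices.
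\end{proof}

Combining this with the conversion from Section~\ref{sec-main}, we arrive at a common strengthening of the two main results of~\cite{thin}.

\begin{theorem}\label{thm-top}
Let $\GG$ be a class of graphs that locally excludes a topological minor. If $\GG$ has strongly sublinear separators or is fractionally treewidth-fragile, then $\GG$ is $(\bigstar,n\log n,1)$-thin.
\end{theorem}
\begin{proof}
The class is partitionable by Lemma~\ref{lemma-seppart} or Lemma~\ref{lemma-fragpart}. Given $r$ and $k$, let $C$ be the constant from Theorem~\ref{thm-convert}. Find a $Ck$-deletion system of bounded size and width by Lemma~\ref{lemma-top}, and convert it to a system of overlays by Theorem~\ref{thm-convert}.
\end{proof}

In particular, on these classes the approximation schemes of~\cite[Section~3]{thin} and of Corollary~\ref{cor-ptas} run in time $O(n\log n)$, with the graph and its weights as the only input.

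\begin{thebibliography}{99}

\bibitem{ahk}
{\sc Arora, S., Hazan, E., and Kale, S.}
The multiplicative weights update method: a meta-algorithm and applications.
{\em Theory of Computing 8\/} (2012), 121--164.

\bibitem{baker}
{\sc Baker, B.}
Approximation algorithms for NP-complete problems on planar graphs.
{\em J. ACM 41\/} (1994), 153--180.

\bibitem{broder}
{\sc Broder, A.}
On the resemblance and containment of documents.
In {\em Compression and Complexity of Sequences\/} (1997), pp.~21--29.

\bibitem{dhk}
{\sc Demaine, E.~D., Hajiaghayi, M., and Kawarabayashi, K.}
Algorithmic graph minor theory: Decomposition, approximation, and coloring.
In {\em FOCS\/} (2005), pp.~637--646.

\bibitem{domin}
{\sc Dvo\v{r}\'ak, Z.}
Constant-factor approximation of the domination number in sparse graphs.
{\em European J. Combin. 34\/} (2013), 833--840.

\bibitem{twd}
{\sc Dvo\v{r}\'ak, Z.}
Sublinear separators, fragility and subexponential expansion.
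{\em European J. Combin. 52\/} (2016), 103--119.

\bibitem{subsep}
{\sc Dvo\v{r}\'ak, Z.}
On classes of graphs with strongly sublinear separators.
{\em European J. Combin. 71\/} (2018), 1--11.

\bibitem{thin}
{\sc Dvo\v{r}\'ak, Z.}
Thin graph classes and polynomial-time approximation schemes.
In {\em SODA\/} (2018). arXiv:1704.00125.

\bibitem{game}
{\sc Dvo\v{r}\'ak, Z.}
Baker game and polynomial-time approximation schemes.
In {\em SODA\/} (2020). arXiv:1901.01797.

\bibitem{meta}
{\sc Dvo\v{r}\'ak, Z.}
Approximation metatheorems for classes with bounded expansion.
arXiv:2103.08698 (2021).

\bibitem{boxes}
{\sc Dvo\v{r}\'ak, Z., Gon\c{c}alves, D., Lahiri, A., Tan, J., and Ueckerdt, T.}
On comparable box dimension.
In {\em SoCG\/} (2022).

\bibitem{lahiri}
{\sc Dvo\v{r}\'ak, Z., and Lahiri, A.}
Approximation schemes for bounded distance problems on fractionally treewidth-fragile graphs.
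In {\em ESA\/} (2021). arXiv:2105.01780.

\bibitem{norin}
{\sc Dvo\v{r}\'ak, Z., and Norin, S.}
Strongly sublinear separators and polynomial expansion.
{\em SIAM J. Discrete Math. 30\/} (2016), 1095--1101.

\bibitem{elek}
{\sc Elek, G.}
Uniform local amenability implies Property A.
arXiv:1912.00806 (2019).

\bibitem{gks}
{\sc Grohe, M., Kreutzer, S., and Siebertz, S.}
Deciding first-order properties of nowhere dense graphs.
In {\em STOC\/} (2014), pp.~89--98.

\bibitem{ky}
{\sc Kierstead, H.~A., and Yang, D.}
Orderings on graphs and game coloring number.
{\em Order 20\/} (2003), 255--264.

\bibitem{kpr}
{\sc Klein, P., Plotkin, S., and Rao, S.}
Excluded minors, network decomposition, and multicommodity flow.
In {\em STOC\/} (1993), pp.~682--690.

\bibitem{rwz}
{\sc Romero, M., Wrochna, M., and \v{Z}ivn\'y, S.}
Pliability and approximating Max-CSPs.
arXiv:1911.03204 (2019).

\bibitem{sako}
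{\sc Sako, H.}
Property A and the operator norm localization property for discrete metric spaces.
arXiv:1203.5496 (2012).

\bibitem{zhu}
{\sc Zhu, X.}
Colouring graphs with bounded generalized colouring number.
{\em Discrete Math. 309\/} (2009), 5562--5568.

\end{thebibliography}

\end{document}
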